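\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Least energy nodal solutions by iteration]
{Least energy nodal solutions of Hamiltonian elliptic systems: a short proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Moreira dos Santos, Ramos and Tavares that the system
\[
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega,
\]
has a least energy nodal solution for all $\alpha,\beta\ge0$ and all superlinear and subcritical exponents. Solving the two equations in turn increases a Rayleigh quotient, and the solution is found by maximizing this quotient over the functions whose iterates stay away from the positive and negative cones. Apart from linear elliptic theory, the proof needs only H\"older's inequality and the connectedness of an interval. The same argument leads to the foliated Schwarz symmetry of these solutions in balls and annuli.
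\end{abstract}

\maketitle

\section{Introduction}

This note concerns sign-changing solutions of the weighted Lane--Emden system
\begin{equation}\label{eq:system}
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge1$, $\alpha,\beta\ge0$, and the exponents $p,q>0$ satisfy
\begin{equation}\label{eq:H}\tag{H}
1>\frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}.
\end{equation}
The left inequality means that $pq>1$, so one of the exponents may be less than $1$.

By a \emph{solution} we mean a strong solution: the equations hold a.e., and
\[
u\in W^{2,\frac{q+1}q}(\Omega)\cap W_0^{1,\frac{q+1}q}(\Omega),\qquad
v\in W^{2,\frac{p+1}p}(\Omega)\cap W_0^{1,\frac{p+1}p}(\Omega).
\]
Its energy is
\[
E(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx-\frac1{p+1}\int_\Omega|x|^\alpha|u|^{p+1}\,dx-\frac1{q+1}\int_\Omega|x|^\beta|v|^{q+1}\,dx.
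\]
Write $u^\pm=\max\{\pm u,0\}$, call a solution \emph{nodal} if none of $u^\pm,v^\pm$ vanishes identically, and set
\[
c_{\rm nod}=\inf\{E(u,v):\ (u,v)\text{ is a nodal solution of \eqref{eq:system}}\}.
\]

For a single equation the corresponding level is reached by minimizing on a nodal Nehari set \cite{CCN,BWW}. For systems, nodal solutions were constructed in \cite{RTZ} when $p,q>1$. The following general result is due to Bonheure, Moreira dos Santos, Ramos and Tavares \cite[Theorem 1.1]{BSRT}; see also the surveys \cite{BST,Tavares}.

\begin{theorem}\label{thm:existence}
Let $N\ge1$ and $\alpha,\beta\ge0$, and assume \eqref{eq:H}. Then \eqref{eq:system} has a nodal solution $(u,v)$ with $E(u,v)=c_{\rm nod}$.
\end{theorem}

The proof in \cite{BSRT}, which is the only one we know of, minimizes a dual functional on a nodal Nehari set. It requires the uniqueness of the critical point of a two-parameter fibering map, obtained from the Poincar\'e--Hopf theorem, and a deformation argument based on Miranda's theorem. Moreover, positive and negative parts do not pass to weak limits in Lebesgue spaces. The functional is therefore regularized by gradient terms, which then have to be removed in a singular limit.

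\medbreak

None of these steps is needed below. Given $u$, we solve the second equation for $v$, solve the first one for a new $u$, and normalize. The resulting map $T$ is compact, and it strictly increases a Rayleigh quotient except at its fixed points. Since $pq>1$, it also shrinks a small positive or negative part. Hence every path from the positive to the negative cone contains a point whose orbit approaches neither cone. A maximizer of the quotient among all points with this property is, up to a factor, the desired solution.

The ingredients have a history. The map $T$ is the nonlinear power method, and its monotonicity (Lemma \ref{lem:monotone}) is classical: see Boyd \cite{Boyd} and, for elliptic problems, \cite{HL,Ercole}. Buslaev and Tikhomirov \cite{BT} combined such an iteration with Borsuk's theorem to obtain oscillating eigenfunctions in one dimension. Bobkov and Galimov \cite{BG} obtain sign-changing eigenfunctions of the $p$-Laplacian by rebalancing the positive and negative parts at each step; the level they reach depends on the initial function. Invariant neighborhoods of the two cones, together with a connectedness argument, are familiar from the study of descending flows \cite{LS,BLW}. Our contribution is to observe that, for \eqref{eq:system}, these ideas give existence and minimality through one maximization on a compact set.

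\medbreak

The method also gives the second main result of \cite{BSRT}. A function $u$ on a radial domain is \emph{foliated Schwarz symmetric} with respect to a unit vector $e$ if it depends only on $|x|$ and on the angle between $x$ and $e$, and is nonincreasing in that angle. Equivalently, $u(x)\ge u(y)$ whenever $|x|=|y|$ and $x\cdot e\ge y\cdot e$.

\begin{theorem}\label{thm:symmetry}
Assume in addition that $N\ge2$ and that $\Omega$ is a ball or an annulus with center $0$. If $(u,v)$ is a nodal solution with $E(u,v)=c_{\rm nod}$, then $u$ and $v$ are foliated Schwarz symmetric with respect to a common unit vector.
\end{theorem}

Here we use polarization, as do \cite{BWW,BSRT}, and we borrow from \cite{BSRT} the idea of rescaling the two components with different powers. A strict polarization inequality spares us from showing that the polarized pair is a solution. The perturbative symmetry breaking theorem of \cite{BSRT} is not revisited.

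Section \ref{sec:existence} contains the complete proof of Theorem \ref{thm:existence}. In Section \ref{sec:symmetry} we prove Theorem \ref{thm:symmetry} and recover, along the way, the Nehari characterization of $c_{\rm nod}$.

\section{The least energy nodal level is attained}\label{sec:existence}

We begin with the linear theory. For $1<r<\infty$ and $\varphi\in L^r(\Omega)$ there is a unique $K\varphi\in W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)$ with $-\Delta K\varphi=\varphi$, and $\|K\varphi\|_{W^{2,r}}\le C_r\|\varphi\|_{L^r}$; see \cite[Theorem 9.15 and Lemma 9.17]{GT}. By the maximum principle, $K$ preserves order. The right inequality in \eqref{eq:H} and the Rellich--Kondrachov theorem show that
\[
K:L^{\frac{p+1}p}(\Omega)\to L^{q+1}(\Omega)\qquad\text{and}\qquad K:L^{\frac{q+1}q}(\Omega)\to L^{p+1}(\Omega)
\]
are compact. For $\varphi\in L^{\frac{p+1}p}(\Omega)$ and $\psi\in L^{\frac{q+1}q}(\Omega)$ we have
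\begin{equation}\label{eq:parts}
\int_\Omega\psi K\varphi=\int_\Omega\nabla K\varphi\cdot\nabla K\psi=\int_\Omega\varphi K\psi,
\end{equation}
by integration by parts for smooth data, and by density and the Sobolev inequalities in general.

Set
\[
X=L^{p+1}(\Omega,|x|^\alpha dx),\qquad Y=L^{q+1}(\Omega,|x|^\beta dx),
\]
and, for $u\in X$ and $v\in Y$,
\[
f(u)=|x|^\alpha|u|^{p-1}u,\qquad g(v)=|x|^\beta|v|^{q-1}v,\qquad Au=Kf(u),\qquad Bv=Kg(v).
\]
The weights are bounded. Hence $f:X\to L^{\frac{p+1}p}(\Omega)$ and $g:Y\to L^{\frac{q+1}q}(\Omega)$ are continuous and bounded on bounded sets, and the inclusions $L^{p+1}(\Omega)\subset X$ and $L^{q+1}(\Omega)\subset Y$ are continuous. It follows that the nonlinear maps
\[
A:X\to Y,\qquad B:Y\to X,\qquad S:=B\circ A:X\to X
\]
are continuous and send bounded sets to relatively compact sets. They are also odd and order preserving. The solutions of \eqref{eq:system} are exactly the pairs $(u,Au)$ with $Su=u$. Such a pair is nodal as soon as $u$ changes sign, because $u=B(Au)$.

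We have $S(\tau u)=\tau^{pq}Su$ for $\tau>0$, and so $\|Su\|_X\le C\|u\|_X^{pq}$ for some $C>0$. Since $-S(u^-)\le Su\le S(u^+)$, this gives
\begin{equation}\label{eq:cones}
\|(Su)^\pm\|_X\le C\|u^\pm\|_X^{pq}\qquad\text{for all }u\in X.
\end{equation}

The Rayleigh quotient
\[
R(u)=\frac{\|Au\|_Y}{\|u\|_X^p},\qquad u\in X\setminus\{0\},
\]
is continuous and positive, and $R(\tau u)=R(u)$ for $\tau>0$. Put
\[
a=\frac p{p+1},\qquad b=\frac q{q+1},\qquad\kappa=a+b,
\]
so that $\kappa>1$ by \eqref{eq:H}. If $(u,v)$ is a nonzero solution, then by \eqref{eq:parts} the numbers $\|u\|_X^{p+1}$, $\|v\|_Y^{q+1}$ and $\int_\Omega\nabla u\cdot\nabla v$ have a common value $m>0$, and
\begin{equation}\label{eq:energy}
E(u,v)=(\kappa-1)m,\qquad R(u)=m^{1-\kappa}.
\end{equation}
Among nonzero solutions, therefore, \emph{smaller energy means larger $R$}.

\begin{lemma}\label{lem:monotone}
Let $\|u\|_X=1$. Then $\|Su\|_X\ge R(u)^{q+1}>0$, and $Tu:=Su/\|Su\|_X$ satisfies $R(Tu)\ge R(u)$, with equality only if $Tu=u$.
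\end{lemma}

\begin{proof}
Let $v=Au$, so that $\|v\|_Y=R(u)$ and $Bv=Su$. By \eqref{eq:parts} and H\"older's inequality,
\begin{align*}
R(u)^{q+1}&=\int_\Omega g(v)\,Au=\int_\Omega f(u)\,Su\le\|Su\|_X,\\
\|Su\|_X&=\int_\Omega f(Tu)\,Bv=\int_\Omega g(v)\,A(Tu)\le R(u)^qR(Tu).
\end{align*}
If $R(Tu)=R(u)$, then H\"older's inequality in the first line is an equality. Thus $Su$ is a positive multiple of $u$, that is, $Tu=u$.
\end{proof}

Call a continuous path $h:[0,1]\to X\setminus\{0\}$ \emph{admissible} if $h(0)\ge0$ and $h(1)\le0$.

\begin{proposition}\label{prop:main}
For every admissible path $h$ there is a nodal solution $(u,v)$ such that $E(u,v)=c_{\rm nod}$ and $R(u)\ge\min_{[0,1]}R\circ h$.
\end{proposition}

\begin{proof}
We may assume that $\|h(t)\|_X=1$ for all $t$. Let
\[
c=\min_{[0,1]}R\circ h>0,\qquad\Sigma=\{u\in X:\ \|u\|_X=1,\ R(u)\ge c\}.
\]
The set $\Sigma$ is closed and contains the path. By Lemma \ref{lem:monotone}, $T(\Sigma)\subset\Sigma$ and $\|Su\|_X\ge c^{q+1}$ on $\Sigma$. Hence $T$ is continuous on $\Sigma$ and $T(\Sigma)$ is relatively compact. As $pq>1$, we can fix $\delta\in(0,\frac12)$ with $C\delta^{pq-1}\le\frac12c^{q+1}$. Then \eqref{eq:cones} gives, for either sign,
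\begin{equation}\label{eq:trap}
u\in\Sigma,\quad\|u^\pm\|_X<\delta\qquad\Longrightarrow\qquad\|(Tu)^\pm\|_X\le\tfrac12\|u^\pm\|_X.
\end{equation}
Define
\[
M=\{u\in\Sigma:\ \|(T^nu)^+\|_X\ge\delta\ \text{ and }\ \|(T^nu)^-\|_X\ge\delta\ \text{ for all }n\ge0\}.
\]
This set is closed, and $T(M)\subset M$.

\medbreak

{\it Step 1} -- $M$ is not empty. Its complement in $\Sigma$ is the union of the two relatively open sets
\[
U^\pm=\{u\in\Sigma:\ \|(T^nu)^\pm\|_X<\delta\text{ for some }n\ge0\}.
\]
If $u\in U^\pm$, then $(T^nu)^\pm\to0$ by \eqref{eq:trap}. Since $\|T^nu\|_X=1$, the sets $U^+$ and $U^-$ are disjoint. But $h(0)\in U^-$ and $h(1)\in U^+$, so by connectedness the path meets $M$.

\medbreak

{\it Step 2} -- A nodal solution. Let $u_0$ maximize $R$ on the nonempty compact set $\overline{T(M)}\subset M$. Then
\begin{equation}\label{eq:max}
R(z)\le R(Tz)\le R(u_0)\qquad\text{for all }z\in M.
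\end{equation}
Taking $z=u_0$, we deduce from Lemma \ref{lem:monotone} that $Su_0=\lambda u_0$ for some $\lambda>0$. Thus $u=\lambda^{-1/(pq-1)}u_0$ is a fixed point of $S$. Since $u_0\in M$, the pair $(u,v)=(u,Au)$ is a nodal solution and $R(u)=R(u_0)\ge c$.

\medbreak

{\it Conclusion} -- Let $(\tilde u,\tilde v)$ be any nodal solution. By \eqref{eq:energy}, it remains to show that $R(\tilde u)\le R(u)$. This is clear if $R(\tilde u)<c$. Otherwise $z=\tilde u/\|\tilde u\|_X$ lies in $\Sigma$, with $Tz=z$ and $z^\pm\ne0$. Then \eqref{eq:trap} forces $\|z^\pm\|_X\ge\delta$. Hence $z\in M$, and \eqref{eq:max} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence}}]
Take nonzero functions $\varphi,\psi\ge0$ in $X$ with disjoint supports, and apply Proposition \ref{prop:main} to $h(t)=(1-t)\varphi-t\psi$.
\end{proof}

\section{Foliated Schwarz symmetry of least energy nodal solutions}\label{sec:symmetry}

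We shall apply Proposition \ref{prop:main} to the polarization of a path through the given solution. The path is a curve in the two-parameter family introduced in \cite[Section 2]{BSRT}, and its construction does not require $\Omega$ to be radial.

\begin{lemma}\label{lem:path}
Let $(u,v)$ be a nodal solution. There is an admissible path through $u$ on which $R(z)>R(u)$ at every point $z\ne u$.
\end{lemma}

\begin{proof}
Define $m_\pm>0$ by $\kappa m_\pm=a\|u^\pm\|_X^{p+1}+b\|v^\pm\|_Y^{q+1}$. Then $m=m_++m_-$ is the number in \eqref{eq:energy}. Since $u=Bv$ and $v=Au$,
\begin{equation}\label{eq:nehari}
\kappa m_\pm=\pm\Big(a\int_\Omega f(u^\pm)\,Bv+b\int_\Omega g(v^\pm)\,Au\Big).
\end{equation}
Consider the nonnegative numbers
\[
P_\pm=\int_\Omega f(u^\pm)\,B(v^\pm),\qquad C_1=\int_\Omega f(u^+)\,B(v^-),\qquad C_2=\int_\Omega f(u^-)\,B(v^+).
\]
By \eqref{eq:parts}, the identities \eqref{eq:nehari} read
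\[
\kappa m_+=\kappa P_+-aC_1-bC_2,\qquad\kappa m_-=\kappa P_--bC_1-aC_2.
\]
For $(t,s)$ on the segment $\{t,s\ge0:\ tm_++sm_-=m\}$, put
\[
z=t^{\frac1{p+1}}u^+-s^{\frac1{p+1}}u^-,\qquad w=t^{\frac1{q+1}}v^+-s^{\frac1{q+1}}v^-.
\]
Then $z$ describes an admissible path, with $z=u$ at $(t,s)=(1,1)$. Young's inequality $\kappa t^as^b\le at^\kappa+bs^\kappa$ and the strict convexity of $t\mapsto t^\kappa$ give
\[
\int_\Omega g(w)\,Az=t^\kappa P_++s^\kappa P_--t^as^bC_1-t^bs^aC_2\ge t^\kappa m_++s^\kappa m_-\ge m,
\]
and the last inequality is strict unless $(t,s)=(1,1)$. On the other hand, by H\"older's inequality and the weighted arithmetic--geometric mean inequality,
\[
\int_\Omega g(w)\,Az\le R(z)\|z\|_X^p\|w\|_Y^q\le R(z)\Big(\frac{a\|z\|_X^{p+1}+b\|w\|_Y^{q+1}}{\kappa}\Big)^\kappa=R(z)\,m^\kappa.
\]
So $R(z)\ge m^{1-\kappa}$, strictly if $z\ne u$. Finally, $m^{1-\kappa}=R(u)$ by \eqref{eq:energy}.
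\end{proof}

\begin{remark}
In the variables $(w_1,w_2)=(f(u),g(v))$, the dual functional of \cite{BSRT} is
\[
I=a\|u\|_X^{p+1}+b\|v\|_Y^{q+1}-\int_\Omega f(u)\,Bv.
\]
Its nodal Nehari set $\mathcal N_{\rm nod}$ corresponds to the pairs $(u,v)\in X\times Y$ with $u^\pm,v^\pm\ne0$ that satisfy \eqref{eq:nehari}. For such a pair, adding the two identities gives $I=(\kappa-1)m$. The bound $R(z)\ge m^{1-\kappa}$ above used only \eqref{eq:nehari}, so Proposition \ref{prop:main} and \eqref{eq:energy} yield $c_{\rm nod}\le(\kappa-1)m=I$. Equality holds at a least energy nodal solution. This recovers the formula $c_{\rm nod}=\min_{\mathcal N_{\rm nod}}I$ of \cite[Theorem 2.6]{BSRT}.
\end{remark}

From now on, $N\ge2$ and $\Omega$ is a ball or an annulus with center $0$. Given a unit vector $\xi$, let
\[
H=\{x:\ x\cdot\xi>0\},\qquad D=\Omega\cap H,\qquad\sigma(x)=x-2(x\cdot\xi)\xi.
\]
The open set $D$ is connected. The even and odd parts of a function $z$ on $\Omega$ are $z^{\rm e}=\frac12(z+z\circ\sigma)$ and $z^{\rm o}=\frac12(z-z\circ\sigma)$. Its \emph{polarization} $z_H$ equals $\max\{z,z\circ\sigma\}$ in $D$ and $\min\{z,z\circ\sigma\}$ in $\Omega\setminus D$. The map $z\mapsto z_H$ is continuous on $X$ and preserves the norm, as well as each of the conditions $z\ge0$ and $z\le0$. It therefore sends admissible paths to admissible paths.

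The operator $K$ commutes with the reflection. For odd $\varphi\in L^{\frac{p+1}p}(\Omega)$ we have
\begin{equation}\label{eq:mp}
\varphi\ge0\text{ in }D,\quad\varphi\ne0\qquad\Longrightarrow\qquad K\varphi>0\ \text{ a.e. in }D.
\end{equation}
Indeed, if $\varphi|_D\in C_c^\infty(D)$, then $K\varphi$ is smooth and odd, so it vanishes on $\partial D$ and is nonnegative in $D$. By approximation, $K\varphi\ge0$ in $D$ in general. The strong maximum principle for superharmonic functions then gives \eqref{eq:mp}.

The next lemma is a strict form of a known inequality, cf.\ \cite[Lemma 3.7]{BSR}.

\begin{lemma}\label{lem:polar}
Every $z\in X\setminus\{0\}$ satisfies $R(z_H)\ge R(z)$. The inequality is strict if $z^{\rm o}$ changes sign in $D$.
\end{lemma}

\begin{proof}
The weight $|x|^\alpha$ is even and $t\mapsto|t|^{p-1}t$ is strictly increasing. Hence $f(z)^{\rm o}$ has the sign of $z^{\rm o}$, and
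\[
f(z_H)^{\rm e}=f(z)^{\rm e}\ \text{ in }\Omega,\qquad f(z_H)^{\rm o}=|f(z)^{\rm o}|\ \text{ in }D.
\]
Let $w=Az$ and $W=A(z_H)$, so that $W^{\rm e}=w^{\rm e}$. Applying \eqref{eq:mp} to $f(z_H)^{\rm o}\pm f(z)^{\rm o}$, we find that $W^{\rm o}\ge|w^{\rm o}|$ in $D$, with strict inequality a.e.\ if $z^{\rm o}$ changes sign in $D$. Now
\[
\|w\|_Y^{q+1}=\int_D|x|^\beta\big(|w^{\rm e}+w^{\rm o}|^{q+1}+|w^{\rm e}-w^{\rm o}|^{q+1}\big)\,dx,
\]
and likewise for $W$. For each $r\in\R$, the function $\tau\mapsto|r+\tau|^{q+1}+|r-\tau|^{q+1}$ is even and strictly convex, hence strictly increasing in $|\tau|$. Since $\|z_H\|_X=\|z\|_X$, both assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:symmetry}}]
{\it Step 1} -- For every $\xi$, the function $u^{\rm o}$ does not change sign in $D$. Suppose that it does, and let $z$ run over the path of Lemma \ref{lem:path}. If $z\ne u$, then $R(z_H)\ge R(z)>R(u)$, while $R(u_H)>R(u)$ by the strict part of Lemma \ref{lem:polar}. So the minimum of $R$ on the polarized path exceeds $R(u)$. Proposition \ref{prop:main} and \eqref{eq:energy} then give a nodal solution with energy less than $E(u,v)=c_{\rm nod}$, which is impossible.

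\medbreak

{\it Step 2} -- Choice of the axis. It is well known that reflection inequalities of this kind lead to foliated Schwarz symmetry, see \cite{Weth}; here is a direct argument. Write $\int_\Omega x\,u(x)\,dx=\rho e$ with $\rho\ge0$ and $|e|=1$. If $\xi\cdot e\ge0$, then
\[
2\int_D(x\cdot\xi)\,u^{\rm o}\,dx=\rho\,\xi\cdot e\ge0,
\]
so $u^{\rm o}\ge0$ a.e.\ in $D$ by Step 1. By \eqref{eq:mp}, also $v^{\rm o}=K(f(u)^{\rm o})\ge0$ a.e.\ in $D$. Represent $u$ and $v$ at each point by the upper limit of their means over shrinking balls; for continuous functions this changes nothing. Then $u\ge u\circ\sigma$ and $v\ge v\circ\sigma$ at every point of $D$, whenever $\xi\cdot e\ge0$.

\medbreak

{\it Conclusion} -- Let $x\ne y$ be points of $\Omega$ with $|x|=|y|$ and $x\cdot e\ge y\cdot e$, and take $\xi=(x-y)/|x-y|$. Then $\xi\cdot e\ge0$, $x\in D$ and $\sigma(x)=y$. By Step 2, $u(x)\ge u(y)$ and $v(x)\ge v(y)$.
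\end{proof}

\end{document}
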